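\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript,tikz-cd,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{warning}[equation]{Warning}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newcommand{\cP}{\EuScript{P}}
\newcommand{\cQ}{\EuScript{Q}}
\newcommand{\Model}{\EuScript{M}\mathrm{odel}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}{\textup{($\square$)}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Dec}{Dec}
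\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Nakayama criterion for clutching of Malcev theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balderrama and Pstr\k{a}gowski gave three sufficient conditions for a pullback of Malcev theories along a full homomorphism to induce a pullback of $\infty$-categories of models, and left open whether any condition is needed. We show that one is needed, and we determine it. The square of models is cartesian if and only if a form of Nakayama's lemma holds for discrete models.

As our main application, we extend their theorem on spiral systems from elementary modifiers to all modifiers. We also show that a full homomorphism reflects connectivity if and only if it is conservative, which generalizes their homology Whitehead theorem. For theories whose objects are cogroups, we obtain a necessary and sufficient condition for clutching that does not assume fullness.
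\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Milnor patching \cite[\S2]{milnor} builds modules over a pullback of rings from modules over the other three corners. Its derived form, due to Lurie \cite[Theorem 16.2.0.2]{sag}, says that passage to connective modules preserves pullbacks of connective ring spectra along $\pi_0$-surjections. Balderrama and Pstr\k{a}gowski \cite{bp2} found a nonabelian version, in which rings are replaced by \emph{Malcev theories} and modules by their \emph{models} \cite{bp1}. This \emph{clutching theorem} drives their deformation theory. It is the reason that the spiral tower $\Model_\cP\to\cdots\to\Model_{\h\cP}$ is a tower of square-zero extensions.

To recall it, consider a commutative square of Malcev theories and homomorphisms, together with its comparison functor:
\begin{equation}\tag{$\square$}
\begin{tikzcd}
\cP'\ar[r,"g'"]\ar[d,"f'"']&\cP\ar[d,"f"]\\
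\cQ'\ar[r,"g"]&\cQ
\end{tikzcd}
\qquad
L\colon\Model_{\cP'}\to\Model_{\cQ'}\times_{\Model_\cQ}\Model_\cP .
\end{equation}
We call \sq{} a \emph{clutching square} if $L$ is an equivalence. The theorem \cite[Theorem 1.3.1]{bp2} concerns cartesian squares with $f$ full and $f'$ essentially surjective. It asserts that these are clutching squares if $f_!$ reflects connectivity, or $g$ is full, or the theories are additive. Whether these three alternatives can be omitted is left open in \cite[\S1.3]{bp2}. We settle this question by giving a necessary and sufficient condition.

\subsection{The Nakayama condition}

Say that \sq{} is \emph{locally cartesian} if $\cP'\to\cQ'\times_\cQ\cP$ is fully faithful. Every clutching square has this property, by the Yoneda lemma. Say that a homomorphism is \emph{dense} if every object of its target is a retract of an object in its image.

\begin{defn}\label{def:nak}
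For a discrete model $X$ of $\cP$, write $X_\cQ=\pi_0f_!X$. Let $Y\subset g^*X_\cQ$ be a submodel and let $S\in\cP'$. An element of $X(g'S)$ \emph{lies over $Y$} if its image in $X_\cQ(fg'S)$ belongs to $Y(f'S)$. The square \sq{} satisfies the \emph{Nakayama condition} if, for all such $X$ and $Y$,
\[
Y\text{ generates }X_\cQ\quad\Longrightarrow\quad\text{the elements lying over $Y$ generate $X$.}
\]
\end{defn}

This condition belongs to classical universal algebra, as it involves only the homotopy categories of the four theories. For single-sorted theories with $f$ full, $X_\cQ$ is the largest quotient of the algebra $X$ that satisfies the identities of $\cQ$. The condition then asks that if a $\cQ'$-subalgebra generates $X_\cQ$, its preimage generates $X$.

\begin{theorem}[\ref{thm:main}]\label{intro:main}
Suppose that \sq{} is locally cartesian, $f$ is full and $f'$ is dense. Then \sq{} is a clutching square if and only if it satisfies the Nakayama condition.
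\end{theorem}

The three cases of \cite{bp2} follow in a few lines (Corollary \ref{cor:cases}; see Warning \ref{warn} for an implicit hypothesis in two of them). So does a new case. If $g'$ is dense, the objects of $\h\cP$ are cogroups, and $\cQ'$ has constants, then no further hypothesis is needed. This covers theories of groups, of rings, and of algebras over operads in connective spectra.

In general, however, the Nakayama condition can fail.

\begin{theorem}[\ref{ex:pointed}]
There is a cartesian square of pointed, single-sorted, discrete Malcev theories which is not a clutching square, although all four functors are essentially surjective and $f$ admits a section.
\end{theorem}

\subsection{Whitehead theorems and spiral systems}

The same method identifies the first of the three conditions of \cite{bp2}.

\begin{theorem}[\ref{thm:whitehead}]\label{intro:whitehead}
Let $f\colon\cP\to\cQ$ be a full homomorphism of Malcev theories. Then $f_!$ reflects connectivity if and only if $f$ is conservative.
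\end{theorem}

A \emph{modifier} $F$ is a product-preserving endofunctor of supersimple spaces. Applying $F$ to the mapping spaces of $\cP$ gives a new Malcev theory $\cP_F$. The precise form of the main result of \cite{bp2} is that $F\mapsto\Model_{\cP_F}$ is a convergent spiral system on the \emph{elementary} modifiers \cite[Theorem 1.4.3]{bp2}. These are built by geometric realizations from the functors $\map(K,-)$, for $K$ in a certain class of finite connected complexes. The restriction on $F$ can be removed.

\begin{theorem}[\ref{thm:modifiers}, \ref{cor:modwhitehead}]\label{intro:modifiers}
Let $\cP$ be a Malcev theory.
\begin{enumerate}
\item The functor $F\mapsto\Model_{\cP_F}$, defined on \emph{all} modifiers, preserves levelwise pullbacks along levelwise effective epimorphisms.
\item If $F\to G$ is a map of coproduct-preserving modifiers, then $\Model_{\cP_F}\to\Model_{\cP_G}$ reflects connectivity.
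\end{enumerate}
\end{theorem}

Part (2) extends the homology Whitehead theorem \cite[Theorem 1.4.4]{bp2}, for instance to $\map(K,-)$ for every connected space $K$. Its proof uses neither Postnikov towers nor the cell structures of \cite[\S5.2]{bp2}.

\subsection{Squares without a full leg}

For theories of cogroups, fullness can be dropped as well.

\begin{theorem}[\ref{thm:nonfull}]\label{intro:nonfull}
Suppose that \sq{} is cartesian, $f'$ and $g'$ are dense, and every object of $\h\cP'$ admits a cogroup structure. Then $L$ has a fully faithful right adjoint. Hence \sq{} is a clutching square if and only if $f'_!$ and $g'_!$ are jointly conservative.
\end{theorem}

We also give a checkable sufficient condition for conservativity. For an arbitrary square of connective ring spectra, this yields a complete criterion (Corollary \ref{cor:rings}). If $f$ is not full and there are no cogroup structures, we obtain only a sufficient condition for clutching (Proposition \ref{prop:localization}).

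\begin{remark}[Previous work]
The full faithfulness of $L$ in Theorem \ref{intro:main} is \cite[Theorem 4.1.5]{bp2}, and the plan of raising connectivity one step at a time is also from there. The new inputs are a relative Hurewicz theorem and a nonabelian form of the telescopes of Bass \cite{bass}.

Theorem \ref{intro:whitehead} has two additive ancestors. One is the relation between $T$-nilpotent ideals and radicals of infinite matrix rings \cite{bass,wz}. The other is Bondarko's theorem that a weight-exact functor which is full and conservative on hearts detects weights of suitably bounded objects \cite[Theorem 1.5.1]{bondarko}. Lax pullbacks are used to study excision by Tamme \cite{tamme}. Lemma \ref{lem:elementary} adapts the classical argument with elementary matrices behind the lemmas of Schanuel and Whitehead.
\end{remark}

\section{A relative Hurewicz theorem}

This section describes the effect of $f_!$ on the first nontrivial homotopy group of the fibres of a map. We then deduce Theorem \ref{intro:whitehead}.

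\subsection{Models of Malcev theories}

A \emph{theory} is an $\infty$-category with small coproducts, generated under coproducts and retracts by a small set of objects. A \emph{homomorphism} is a coproduct-preserving functor. It is \emph{full} if it is surjective on $\pi_0$ of mapping spaces. A \emph{model} is a presheaf of spaces taking coproducts to products, and $\nu\colon\cP\to\Model_\cP$ is the Yoneda embedding.

A theory is \emph{Malcev} if each object $T$ admits a co-Malcev operation. A choice of one gives a ternary operation $t$ on $X(T)$, natural in the model $X$, with homotopies
\[
t(x,y,y)\simeq x\simeq t(y,y,x).
\]
Throughout, \emph{epimorphism} means effective epimorphism, that is, a pointwise $\pi_0$-surjection. These are the $0$-connective maps, and every map is $(-1)$-connective.

\begin{recollection}
Let $f\colon\cP\to\cQ$ be a homomorphism of Malcev theories. We use the following facts from \cite{bp1,bp2}.
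\begin{enumerate}
\item[(M1)] $\Model_\cP$ is complete and cocomplete. Limits, geometric realizations, truncations and images are computed pointwise. Every model is the realization of a simplicial diagram of representables, and so receives an epimorphism from a representable \cite[\S\S3--4]{bp1}.
\item[(M2)] Representables are strongly projective: every simplicial model is pointwise a hypercovering of its realization \cite[Introduction]{bp1}.
\item[(M3)] Realization commutes with pullbacks along levelwise epimorphisms \cite[Corollary 4.1.8]{bp1}.
\item[(M4)] Restriction $f^*$ has a left adjoint $f_!$ with $f_!\nu\simeq\nu f$, and $f_!$ preserves $n$-connective maps \cite[Proposition 6.2.1]{bp1}.
\item[(M5)] If $f$ is full, then the unit $X\to f^*f_!X$ is an epimorphism \cite[Lemma 4.1.4]{bp2}.
\end{enumerate}
\end{recollection}

The functor $f^*$ preserves limits, realizations and epimorphisms. It reflects epimorphisms if $f$ is dense. As it preserves discrete models, $\pi_0f_!X$ depends only on $\pi_0X$. We identify points $x\in X(T)$ with maps $\nu T\to X$, and write $xw$ for the restriction of $x$ along $w\colon T'\to T$.

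\subsection{Iterated diagonals}

\begin{notation}
For a map $u\colon A\to B$, set $E_0(u)=B$ and $\delta^0u=u$. Inductively, let
\[
\delta^{n+1}u\colon A\to E_{n+1}(u)=A\times_{E_n(u)}A
\]
be the diagonal of $\delta^nu$. A map of models $u$ is $n$-connective if and only if $\delta^0u,\dots,\delta^nu$ are epimorphisms \cite[Proposition 6.5.1.18]{htt}. For a homomorphism $f$, we write $\chi\colon f_!E_n(u)\to E_n(f_!u)$ for the canonical map.
\end{notation}

\begin{theorem}\label{thm:hurewicz}
Let $f\colon\cP\to\cQ$ be a homomorphism of Malcev theories, let $n\geq0$, and let $u\colon A\to B$ be an $(n-1)$-connective map in $\Model_\cP$. Then
\[
\chi\colon f_!E_n(u)\to E_n(f_!u)
\]
is an epimorphism. If $f$ is full, then $f^*\chi$ is a bijection on $\pi_0$.
\end{theorem}

The proof uses a simplicial model for the diagonal.

\begin{construction}\label{con:path}
For a simplicial model $K$, write $u_K\colon K_0\to|K|$. Let $(\Dec K)_m=K([0]\star[m])$ be the d\'ecalage, so that $|\Dec K|\simeq K_0$. The face $d_0\colon\Dec K\to K$ is split in each degree by $s_0$. Regard $K_0$ as a constant simplicial object and put
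\[
\Lambda K=K_0\times_K\Dec K.
\]
By (M3) we have $|\Lambda K|\simeq K_0\times_{|K|}K_0$. The map $K_0=\Lambda K_0\to\Lambda K$ realizes to the diagonal.

Call $K$ \emph{$n$-reduced} if $K_0\to K_m$ is an equivalence for $m<n$. In this case $(\Lambda K)_m\simeq K_{m+1}$ for $m<n$. If $n\geq2$, it follows that $\Lambda K$ is $(n-1)$-reduced and $u_{\Lambda K}\simeq\delta^1u_K$. By induction, for $n$-reduced $K$ we obtain an epimorphism
\[
\kappa_K\colon K_n\simeq(\Lambda^nK)_0\longrightarrow|\Lambda^nK|\simeq E_n(u_K).
\]
It is natural in $K$ and compatible with restriction along homomorphisms.
\end{construction}

The next lemma is a form of Moore's argument for the Kan condition; compare \cite[Lemma 4.3.7]{bp2}.

\begin{lemma}\label{lem:pathepi}
If $K\to\bar K$ is a levelwise epimorphism of simplicial models, then so is $\Lambda K\to\Lambda\bar K$.
\end{lemma}
\begin{proof}
Evaluate at an object of the theory. We first show that
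\[
K_{m+1}\to K_m\times_{\bar K_m}\bar K_{m+1}
\]
is surjective on $\pi_0$. For $\bar e\in\bar K_{m+1}$, the map $z\mapsto t(\bar e,s_0d_0\bar e,s_0z)$ is a homotopy section of $d_0$ which takes $d_0\bar e$ into the component of $\bar e$. Thus $d_0$ is surjective on $\pi_1$ at every basepoint, and the displayed pullback commutes with $\pi_0$. Given a compatible pair of components $(b,\bar e)$, lift $\bar e$ to $e\in\pi_0K_{m+1}$. Then $t(e,s_0d_0e,s_0b)$ maps to $(b,\bar e)$.

Base change along $K_0\to K_m$ now shows that $(\Lambda K)_m\to K_0\times_{\bar K_m}\bar K_{m+1}$ is an epimorphism. The map from there to $(\Lambda\bar K)_m$ is a base change of $K_0\to\bar K_0$, so it is an epimorphism too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurewicz}]
The case $n=0$ is trivial, so let $n\geq1$. For a space $C$, write $u^C=A^C\times_{B^C}B$. This construction takes pushouts to pullbacks, and $u^{S^{m-1}}\simeq E_m(u)$. Let $C_k$ be the cosimplicial space $[m]\mapsto|\sk_k\Delta^m|$, and set $K=u^{C_{n-1}}$.

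Then $K$ is $n$-reduced with $K_0=A$. Its matching map over $B$ in degree $m$ is $\delta^mu$ for $m<n$, and is an equivalence for $m\geq n$. So $K$ is a hypercovering of $B$. Hence $|K|\simeq B$ by \cite[Lemma 6.5.3.11]{htt}, and $u_K\simeq u$.

We claim that $\Lambda^nK$ is constant. For a cosimplicial space $C$ we have $\Lambda(u^C)\simeq u^{\lambda C}$, where $(\lambda C)^m=C^0\sqcup_{C^m}C^{m+1}$. The operation $\lambda$ commutes with the unreduced suspension $\Sigma$. For $k\geq0$, the complex $\sk_k(\Delta^0\star\Delta^m)$ is obtained from $\sk_k\Delta^m$ by coning off $\sk_{k-1}\Delta^m$, naturally in $m$. Therefore $\lambda C_k\simeq\Sigma C_{k-1}$. It follows that $\lambda^nC_{n-1}\simeq\Sigma^n\emptyset$ is constant, which proves the claim. In particular, $\kappa_K$ is an equivalence.

The simplicial model $f_!K$ is $n$-reduced, with $u_{f_!K}\simeq f_!u$. Naturality of $\kappa$ with respect to the unit $K\to f^*f_!K$ gives
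\[
\kappa_{f_!K}\simeq\chi\circ f_!\kappa_K.
\]
Hence $\chi$ is an epimorphism.

Suppose that $f$ is full. By (M5) and Lemma \ref{lem:pathepi}, the map $\Lambda^nK\to\Lambda^nf^*f_!K$ is a levelwise epimorphism. Its source is constant, so the two face maps of the target from degree $1$ to degree $0$ agree on $\pi_0$. Their coequalizer computes $\pi_0$ of the realization. Thus $f^*\kappa_{f_!K}$ is a bijection on $\pi_0$, and so is $f^*\chi$.
\end{proof}

\subsection{Full and conservative homomorphisms}

Fix a full homomorphism $f\colon\cP\to\cQ$ of Malcev theories.

\begin{lemma}\label{lem:lift}
Let $p\colon\nu U\to X$ be an epimorphism. Suppose that $x\in X(T)$ and $v\colon fT\to fU$ have the same image in $\pi_0(f_!X)(fT)$. Then there is a map $\tilde v\colon T\to U$ with $p\tilde v\simeq x$ and $f\tilde v\simeq v$.
\end{lemma}
\begin{proof}
Choose $v_0\colon T\to U$ with $pv_0\simeq x$. The pair $(fv_0,v)$ lifts to a point of $E_1(f_!p)(fT)$. By Theorem \ref{thm:hurewicz} and (M5), this point comes from $E_1(p)(T)$. We obtain $h_0,h_1\colon T\to U$ with
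\[
ph_0\simeq ph_1,\qquad fh_0\simeq fv_0,\qquad fh_1\simeq v.
\]
Take $\tilde v=t(v_0,h_0,h_1)$.
\end{proof}

\begin{lemma}\label{lem:nakayama}
Suppose that $f$ is also conservative. If $u\colon A\to X$ is a map in $\Model_\cP$ and $f^*f_!u$ is an epimorphism, then so is $u$.
\end{lemma}
\begin{proof}
Choose epimorphisms $a\colon\nu S\to A$ and $x\colon\nu T\to X$. Put $U=S\sqcup T$, with inclusions $i_S$ and $i_T$, and let $p=(ua,x)\colon\nu U\to X$. The composite $\nu S\to A\to f^*f_!X$ is an epimorphism by (M5). So there is a map $w\colon T\to S$ such that $uaw$ and $x$ have the same image in $\pi_0(f_!X)(fT)$.

Lemma \ref{lem:lift} provides $\epsilon\colon T\to U$ with $p\epsilon\simeq uaw$ and $f\epsilon\simeq fi_T$. The endomorphism $e=(i_S,\epsilon)$ of $U$ satisfies $fe\simeq\id$, so it is an equivalence. Thus $pe\simeq(ua,uaw)$ is an epimorphism which factors through $u$.
\end{proof}

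\begin{theorem}\label{thm:whitehead}
For a full homomorphism $f\colon\cP\to\cQ$, the following are equivalent:
\begin{enumerate}
\item $f$ is conservative;
\item $f_!$ is conservative;
\item $f_!$ reflects connectivity: if $f_!u$ is $n$-connective, then so is $u$.
\end{enumerate}
\end{theorem}
\begin{proof}
A map which is $n$-connective for all $n$ is an equivalence, so (3) implies (2). Restricting to representables shows that (2) implies (1).

Assume (1), and let $f_!u$ be $n$-connective with $n\geq0$. By induction, $u$ is $(n-1)$-connective. The map $\delta^n(f_!u)\simeq\chi\circ f_!(\delta^nu)$ is an epimorphism. By Theorem \ref{thm:hurewicz}, so is $f^*f_!(\delta^nu)$. Lemma \ref{lem:nakayama} shows that $\delta^nu$ is an epimorphism, so $u$ is $n$-connective.
\end{proof}

\section{Clutching along full homomorphisms}

We now fix a square \sq{} and write $d=fg'\simeq gf'$. The pullback of the $\infty$-categories of models is not closed under componentwise limits, so we first embed it in a lax pullback, which is.

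\subsection{Triples}

\begin{defn}
A \emph{triple} $\Theta=\langle Y,X,W\rangle$ consists of models $Y$ of $\cQ'$, $X$ of $\cP$ and $W$ of $\cQ$, together with maps $g_!Y\to W\leftarrow f_!X$. It is
\begin{enumerate}
\item \emph{strict} if both maps are equivalences;
\item \emph{spanning} if both maps are epimorphisms;
\item \emph{tight} if it is spanning and $f^*f_!X\to f^*W$ is a bijection on $\pi_0$.
\end{enumerate}
\end{defn}

Limits, realizations and truncations of triples are computed componentwise. The last two properties above depend only on $\pi_0\Theta$. For a point $z$ of $Y$ or of $X$, we write $\bar z$ for its image in $W$.

The strict triples form a full subcategory equivalent to $\Model_{\cQ'}\times_{\Model_\cQ}\Model_\cP$. As a functor to all triples, $LZ=\langle f'_!Z,g'_!Z,d_!Z\rangle$ has the right adjoint
\[
R\langle Y,X,W\rangle=f'^*Y\times_{d^*W}g'^*X.
\]
If \sq{} is locally cartesian, then the unit $Z\to RLZ$ is an equivalence for representable $Z$. If in addition $f$ is full, then it is an equivalence for all $Z$ \cite[Theorem 4.1.5]{bp2}. Indeed, $RL$ then preserves realizations by (M3) and (M5).

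\begin{defn}
A map of triples is a \emph{cover} if its three components are epimorphisms. A triple $\Theta$ is \emph{globally generated} if there is a cover $L\nu S\to\Theta$ with $S\in\cP'$.
\end{defn}

By (M1) and (M4), every triple of the form $LZ$ is globally generated. Global generation passes from the source of a cover to its target. Finally, $\Theta$ is globally generated if and only if $\pi_0\Theta$ is, because $R\Theta\to R(\pi_0\Theta)$ is an epimorphism.

\subsection{The criterion}

The following construction is what makes the Nakayama condition necessary.

\begin{prop}\label{prop:telescope}
Suppose that $f$ is full and $f'$ is dense. Then every discrete tight triple receives a cover from a strict triple.
\end{prop}
\begin{proof}
Let $\langle Y,X,W\rangle$ be discrete and tight. As $f'$ is dense, we may choose an epimorphism $y\colon\nu f'S\to Y$ with $S\in\cP'$. Then $\bar y\colon\nu dS\to W$ is an epimorphism. By (M5), there is an element $a\in X(g'S)$ with $\bar a=\bar y$. Choose an epimorphism $x\colon\nu T\to X$ and a map $w\colon fT\to dS$ with $\bar yw=\bar x$.

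Put $U=g'S\sqcup T$ and $p=(a,x)\colon\nu U\to X$, and let $i\colon g'S\to U$ be the inclusion. The element $x$ and the map $f(i)w\colon fT\to fU$ have the same image in $W(fT)$. By tightness, this set is $\pi_0(f_!X)(fT)$. So Lemma \ref{lem:lift} provides $v\colon T\to U$ with $pv=x$ and $fv\simeq f(i)w$.

Let $e=(i,v)\colon U\to U$ and $r=(\id,w)\colon fU\to dS$. Then
\[
pe=p,\qquad fe\simeq f(i)\circ r,\qquad r\circ f(i)\simeq\id.
\]
Form the telescope
\[
X_\infty=\colim\big(\nu U\xrightarrow{e}\nu U\xrightarrow{e}\cdots\big)
\]
in $\Model_\cP$. By the first identity, $p$ extends to an epimorphism $X_\infty\to X$.

By the second identity, $f_!X_\infty$ is the colimit of the sequence
\[
\nu dS\xrightarrow{f(i)}\nu fU\xrightarrow{r}\nu dS\xrightarrow{f(i)}\nu fU\to\cdots.
\]
By the third identity and cofinality, the map $\nu dS\to f_!X_\infty$ from the first term is an equivalence. Its composite with $f_!X_\infty\to W$ is $\bar a=\bar y$. Thus $\langle\nu f'S,X_\infty,f_!X_\infty\rangle$ is a strict triple which covers $\langle Y,X,W\rangle$.
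\end{proof}

\begin{theorem}\label{thm:main}
Suppose that \sq{} is locally cartesian, $f$ is full and $f'$ is dense. The following are equivalent:
\begin{enumerate}
\item \sq{} is a clutching square;
\item every strict triple is globally generated;
\item every tight triple is globally generated;
\item \sq{} satisfies the Nakayama condition.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Every strict triple is of the form $LZ$.

(2)$\Rightarrow$(3). Apply Proposition \ref{prop:telescope} to $\pi_0$ of the given triple.

(3)$\Rightarrow$(1). Since $L$ is fully faithful, it remains to show that the counit $u\colon LRD\to D$ is an equivalence for each strict triple $D$. We know that $Ru$ is an equivalence. As $R$ preserves limits, $R(\delta^nu)$ is an equivalence for all $n$.

We show by induction on $n\geq0$ that $\delta^nu$ is a cover. By the inductive hypothesis, the components $u_Y$, $u_X$ and $u_W$ of $u$ are $(n-1)$-connective. The source and target of $u$ are strict, so $g_!u_Y\simeq u_W\simeq f_!u_X$. Hence the two structure maps of the triple $E_n(u)$ are the maps $\chi$ for $g$ and for $f$. By Theorem \ref{thm:hurewicz}, $E_n(u)$ is tight.

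There is therefore a cover $L\nu S\to E_n(u)$. It factors through $\delta^nu$, because $R(\delta^nu)$ is an equivalence. So $\delta^nu$ is a cover, which completes the induction. The components of $u$ are thus $n$-connective for all $n$, and so are equivalences.

(3)$\Rightarrow$(4). If $Y\subset g^*X_\cQ$ generates $X_\cQ$, then $\langle Y,X,X_\cQ\rangle$ is tight. A cover of this triple by $L\nu S$ supplies an element of $X(g'S)$ which lies over $Y$ and generates $X$.

(4)$\Rightarrow$(2). Let $D=\langle Y,X,W\rangle$ be strict, and choose an epimorphism $\nu S\to RD$. We check that the adjoint $L\nu S\to D$ is a cover.

By (M5), the map $X\to f^*W$ is an epimorphism, and hence so is $RD\to f'^*Y$. The epimorphism $\nu S\to f'^*Y$ factors through $f'^*\nu f'S$. As $f'$ is dense, $\nu f'S\to Y$ is an epimorphism. Applying $g_!$ shows that $\nu dS\to W$ is one too.

The image $Y_0$ of $\pi_0Y$ in $g^*\pi_0W$ generates $\pi_0W=(\pi_0X)_\cQ$. Any element of $\pi_0X$ lying over $Y_0$ comes from $RD$, and so lies in the image of $\nu g'S\to X$. By (4), this map is an epimorphism.
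\end{proof}

\subsection{Examples and counterexamples}

Say that a theory \emph{has constants} if every object admits a map to the initial object.

\begin{cor}\label{cor:cases}
Suppose that \sq{} is locally cartesian, $f$ is full and $f'$ is dense. Then \sq{} is a clutching square in each of the following cases:
\begin{enumerate}
\item $f$ is conservative;
\item $g'$ is dense and $g$ is full;
\item $g'$ is dense, every object of $\h\cP$ admits a cogroup structure, and $\cQ'$ has constants.
\end{enumerate}
\end{cor}
\begin{proof}
Let $Y\subset g^*X_\cQ$ generate $X_\cQ$, and let $A\subset X$ be generated by the elements lying over $Y$. An epimorphism $\nu f'S\to Y$ lifts to an element of $A(g'S)$ by (M5). Hence $f_!A\to f_!X$ is an epimorphism, and so is $A\to f^*X_\cQ$. We must show that $A=X$.

(1) This is Lemma \ref{lem:nakayama}.

(2) By (M5) applied to $g$, we have $Y=g^*X_\cQ$. So $A(g'S)=X(g'S)$ for all $S$, which suffices as $g'$ is dense.

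(3) Let $x\in X(g'S)$, and choose $a\in A(g'S)$ with $\bar a=\bar x$. Since $\cQ'$ has constants, $Y(f'S)$ is nonempty, so some $b\in X(g'S)$ lies over $Y$. In the group $X(g'S)$, the element $xa^{-1}b$ has the same image as $b$. It therefore lies over $Y$, and $x=(xa^{-1}b)b^{-1}a$ belongs to $A$. We conclude as in (2).
\end{proof}

By Theorem \ref{thm:whitehead}, case (1) is the first case of \cite[Theorem 1.3.1]{bp2}. Case (3) contains the additive one.

\begin{warning}\label{warn}
In its second and third cases, the proof of \cite[Theorem 4.4.4]{bp2} uses that $g'$ is essentially surjective. This holds in the applications made there, but it is not among the stated hypotheses, and some such assumption is needed. Let $f$ be the homomorphism from abelian groups to $\mathbb F_p$-vector spaces, and let $\cP'=\cQ'=0$. The square is cartesian and additive, and $g$ is full. Yet $\langle0,\mathbb Q,0\rangle$ is a nonzero strict triple.
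\end{warning}

For the counterexamples, let $\cP$, $\cQ$ and $\cQ'$ be the categories of free algebras in three single-sorted varieties. Suppose that $f$ and $g$ preserve the free algebra on each set and preserve a chosen Malcev term. Suppose also that $f$ has a section of the same kind.

Then $f$ is full, and every isomorphism of $\cQ$ lifts to $\cP$. So every object of $\cP'=\cQ'\times_\cQ\cP$ is isomorphic to a pair of free algebras on the same set, glued by the identity. Thus $\cP'$ is a single-sorted Malcev theory, and the square is cartesian with all four functors essentially surjective.

\begin{ex}
Let $k$ be a field. Take $\cP$, $\cQ$ and $\cQ'$ to be the theories of $k[z]$-modules, of $k$-vector spaces, and of possibly empty affine spaces over $k$. Let $f$ send $z$ to $0$, and let $g^*$ forget the origin. For $X=k[z]/(z-1)$ we have $X_\cQ=0$, which is generated by $Y=\emptyset$. The preimage of $Y$ does not generate $X$. So Corollary \ref{cor:cases}.(3) fails without constants.
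\end{ex}

\begin{ex}\label{ex:pointed}
Let $\cQ'$ be the theory of a constant $0$ and a Malcev operation $t$. Obtain $\cQ$ by adjoining a unary operation $\alpha$ with $\alpha(0)=0$. Obtain $\cP$ from $\cQ$ by adjoining another such operation $\beta$, and let $f$ send $\beta$ to the identity. These theories are pointed, as is $\cP'$, and the inclusion of $\cQ$ is a section of $f$.

On $\bar X=\{0,1,2\}$, set $\bar t(x,y,z)=z$ if $x=y$, and $\bar t(x,y,z)=x$ otherwise. Let $X=\{0,1,2,2'\}$, and let $q\colon X\to\bar X\subset X$ be the retraction with $q(2')=2$. Make $X$ into a $\cP$-algebra by setting $\beta=q$, $\alpha(x)=2$ for $x\neq0$, and
\[
t(x,y,z)=\begin{cases}z&\text{if }x=y,\\ x&\text{if }y=z,\\ \bar t(qx,qy,qz)&\text{otherwise.}\end{cases}
\]
Then $\bar X$ is a subalgebra on which $\beta$ is the identity, and $q$ is a homomorphism. Since $\beta(2')=2$, it follows that $X_\cQ=\bar X$.

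The $\cQ'$-subalgebra $Y=\{0,1\}$ generates $X_\cQ$, because $\alpha(1)=2$. Its preimage in $X$ is $\{0,1\}$, which generates the proper subalgebra $\bar X$. By Theorem \ref{thm:main}, the square is not a clutching square. So Corollary \ref{cor:cases}.(3) fails without cogroups.
\end{ex}

\section{Modifications of Malcev theories}

In this section we prove Theorem \ref{intro:modifiers}. Both parts rest on one observation: a modifier turns a family of split epimorphisms, or of equivalences, into a single such map.

\subsection{Families of morphisms}

\begin{recollection}[{\cite[\S\S2.2, 2.4]{bp2}}]
A space is \emph{supersimple} if each of its components admits an $H$-space structure. The mapping spaces of a Malcev theory are supersimple. A \emph{modifier} is an endofunctor $F$ of the $\infty$-category of supersimple spaces which preserves small products.

Associated to $F$ and a Malcev theory $\cP$ is a Malcev theory $\cP_F$, with an essentially surjective homomorphism $\cP\to\cP_F$, both natural in $F$. We omit this homomorphism from the notation. We have
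\[
\map_{\cP_F}(V,U)\simeq F(\map_\cP(V,U)),
\]
and composition is obtained by applying $F$ to composition in $\cP$.
\end{recollection}

Let $M$ be supersimple and let $w\in F(M)$. A family of morphisms $\beta\colon M\to\map_\cP(V,U)$ determines a morphism $\beta_w=F(\beta)(w)\colon V\to U$ of $\cP_F$. Because $F$ preserves products, $\beta\mapsto\beta_w$ takes a constant family to its value. For the same reason, it is compatible with pointwise composition and with forming maps out of coproducts.

\begin{cor}\label{cor:modwhitehead}
Let $F\to G$ be a map of coproduct-preserving modifiers. Then $\Model_{\cP_F}\to\Model_{\cP_G}$ reflects connectivity.
\end{cor}
\begin{proof}
The decomposition of a space into its components gives a unique map $F\to\tau_{\leq0}$ \cite[Proposition 2.3.3]{bp2}. The resulting homomorphism $\cP_F\to\h\cP$ is full, since $\cP\to\h\cP$ factors through it.

It is also conservative. A morphism $w\colon V\to U$ of $\cP_F$ with invertible image lies in $F(M)$, where $M\subset\map_\cP(V,U)$ is the space of equivalences. If $\gamma\colon M\to\map_\cP(U,V)$ is inversion, then $\gamma_w$ is inverse to $w$.

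By Theorem \ref{thm:whitehead}, $\Model_{\cP_F}\to\Model_{\h\cP}$ reflects connectivity. This functor factors through $\Model_{\cP_G}$, so the claim follows from (M4).
\end{proof}

\subsection{Pullbacks of modifiers}

For general modifiers $\cP_F\to\cP_G$ need not be conservative, as a projection $(-)^3\to(-)^2$ shows. We therefore verify the Nakayama condition directly.

\begin{theorem}\label{thm:modifiers}
Let $F'\simeq G'\times_GF$ be a levelwise pullback of modifiers in which $F\to G$ is a levelwise epimorphism. For every Malcev theory $\cP$,
\[
\Model_{\cP_{F'}}\simeq\Model_{\cP_{G'}}\times_{\Model_{\cP_G}}\Model_{\cP_F}.
\]
\end{theorem}
\begin{proof}
By the formula for mapping spaces, the square of theories is locally cartesian and $f\colon\cP_F\to\cP_G$ is full. All four functors are essentially surjective. So Theorem \ref{thm:main} applies.

Let $X$ be a discrete model of $\cP_F$, and put $W=\pi_0f_!X$. Let $Y\subset g^*W$ be a $\cP_{G'}$-submodel which generates $W$, and let $A\subset X$ be generated by the elements lying over $Y$. Fix $T\in\cP$ and $x\in X(T)$. We must show that $x\in A(T)$.

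Choose an epimorphism $\nu S\to Y$ and lift it to $y\in A(S)$. Put $M=\map_\cP(T,S)$. As $Y$ generates $W$ and $f$ is full, there is a point $w\in F(M)$ such that $yw$ and $x$ have the same image in $W(T)$.

Let $J=\pi_0M$, and choose a point $m_j$ in each component $M_j$. Fix a co-Malcev operation on $T$ in $\cP$, and put
\[
x_j=t(x,yw,ym_j)\in X(T).
\]
The image of $x_j$ in $W(T)$ is $\bar ym_j$. This lies in $Y$ because $m_j$ is a morphism of $\cP$. Hence $x_j\in A(T)$.

Let $U=S\sqcup T$, with inclusions $i_S$ and $i_T$. Let $V=S\sqcup\coprod_JT$, and let $\iota_j\colon U\to V$ be the inclusion of $S$ and the $j$th copy of $T$. Consider the family
\[
\beta\colon M\to\map_\cP(V,U),\qquad\beta(m)=\big(i_S,\ (t(i_T,i_Sm,i_Sm_j))_{j\in J}\big).
\]
For $m\in M_j$, the endomorphism $\beta(m)\iota_j$ of $U$ is homotopic to the identity. So $m\mapsto\beta(m)\iota_j$ maps $M_j$ into the space of automorphisms of $U$. We may thus define a family $\gamma\colon M\to\map_\cP(U,V)$ by
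\[
\gamma(m)=\iota_j\circ(\beta(m)\iota_j)^{-1}\qquad(m\in M_j).
\]
The pointwise composite $\beta\gamma$ is homotopic to the constant family at $\id_U$. Therefore $\beta_w\gamma_w\simeq\id_U$ in $\cP_F$.

Finally, the element $p=(y,x)\in X(U)$ satisfies $p\beta_w=(y,(x_j)_{j\in J})\in A(V)$. Hence $p=(p\beta_w)\gamma_w$ belongs to $A(U)$, and $x\in A(T)$.
\end{proof}

\section{Clutching without fullness}

We return to a general square \sq{} and no longer assume that $f$ is full. The unit of $L\dashv R$ may then fail to be an equivalence, so we treat the counit on its own.

\subsection{The counit}

For an augmented simplicial object $K\to B$, write $M_n(K)$ for the $n$th matching object in the slice over $B$.

\begin{lemma}\label{lem:matching}
Let $f$ be a homomorphism of Malcev theories, and let $K\to B$ be an augmented simplicial model of its source. Suppose that $K_m\to M_m(K)$ is an epimorphism for $m<n$. Then $f_!M_n(K)\to M_n(f_!K)$ is an epimorphism.
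\end{lemma}
\begin{proof}
The statement involves only degrees below $n$, so we may replace $K$ by its $(n-1)$-coskeleton over $B$. Then $K_n\simeq M_n(K)$ and $K$ is a hypercovering of $B$. Thus $|f_!K|\simeq f_!B$, and $f_!K_n\to M_n(f_!K)$ is an epimorphism by (M2).
\end{proof}

\begin{prop}\label{prop:localization}
Suppose that \sq{} is locally cartesian and that every spanning triple is globally generated. Then $LRD\to D$ is an equivalence for every strict triple $D$. In particular, \sq{} is a clutching square if and only if $L$ is conservative.
\end{prop}
\begin{proof}
Write $RD\simeq|\nu S_\bullet|$, and let $K=L\nu S_\bullet\to D$ be the adjoint augmented simplicial triple. We have $RK\simeq\nu S_\bullet$, and $R$ preserves limits. So $R$ takes the matching maps of $K\to D$ to those of $\nu S_\bullet\to RD$. The latter are epimorphisms by (M2).

We show by induction that $K_n\to M_n(K)$ is a cover. Since $D$ and all the $K_m$ are strict, Lemma \ref{lem:matching} applied to $g$ and to $f$ shows that $M_n(K)$ is spanning. Choose a cover $L\nu S\to M_n(K)$. It factors through $K_n$, as $RK_n\to RM_n(K)$ is an epimorphism. This completes the induction.

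Each component of $K\to D$ is thus a hypercovering, so $LRD\simeq|K|\simeq D$. By the triangle identity, $L$ now takes every unit map to an equivalence. This gives the last statement.
\end{proof}

\subsection{Theories of cogroups}

For the rest of the paper, assume that $f'$ and $g'$ are dense, and fix a cogroup structure on each object of $\h\cP'$. Its images in the other three homotopy categories inherit cogroup structures. We write $[-,-]$ for homotopy classes of maps.

\begin{lemma}\label{lem:elementary}
Every discrete spanning triple is covered by the strict triple associated to an object of $\cQ'\times_\cQ\cP$.
\end{lemma}
\begin{proof}
Given such a triple $\langle Y,X,W\rangle$, choose epimorphisms $y\colon\nu f'S_1\to Y$ and $x\colon\nu g'S_2\to X$. Both $\bar y$ and $\bar x$ are epimorphisms onto $W$. So there are maps $v\colon dS_2\to dS_1$ and $w\colon dS_1\to dS_2$ with $\bar yv=\bar x$ and $\bar xw=\bar y$.

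Put $U=S_1\sqcup S_2$, and let $i_1,i_2$ be the inclusions into $dU$. The endomorphisms
\[
\alpha_1=(i_1,\ i_2\cdot(i_1v)),\qquad\alpha_2=(i_1\cdot(i_2w),\ i_2)
\]
of $dU$ are equivalences. Their inverses are obtained by inverting $i_1v$ and $i_2w$ in the groups $[dS_2,dU]$ and $[dS_1,dU]$. We have
\[
(\bar y,1)\alpha_1=(\bar y,\bar x)=(1,\bar x)\alpha_2.
\]
Hence the epimorphisms $(y,1)\colon\nu f'U\to Y$ and $(1,x)\colon\nu g'U\to X$ define a cover by the triple associated to $(f'U,g'U,\alpha_2\alpha_1^{-1})$.
\end{proof}

Call \sq{} \emph{jointly full} if, for all $S,T\in\cP'$, every element of the group $[dS,dT]$ is a product $g(a)\cdot f(b)$ with $a\in[f'S,f'T]$ and $b\in[g'S,g'T]$.

\begin{theorem}\label{thm:nonfull}
Under the standing assumptions, suppose that \sq{} is locally cartesian.
\begin{enumerate}
\item \sq{} is a clutching square if and only if $L$ is conservative and every discrete spanning triple is globally generated.
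\item If \sq{} is cartesian, then every spanning triple is globally generated, and $R$ is fully faithful on strict triples.
\item If \sq{} is jointly full, then $L$ is fully faithful. The converse holds if the four theories are additive.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Sufficiency is Proposition \ref{prop:localization}. Necessity follows from Lemma \ref{lem:elementary}, as the strict triples of a clutching square are globally generated.

(2) The triple in Lemma \ref{lem:elementary} is now of the form $L\nu S$. Apply Proposition \ref{prop:localization}.

(3) Let $Z=|\nu T_\bullet|$ and $S\in\cP'$. Consider the simplicial spaces
\[
A=\map(f'S,f'T_\bullet),\qquad B=\map(g'S,g'T_\bullet),\qquad C=\map(dS,dT_\bullet).
\]
The unit $Z(S)\to RLZ(S)$ is the map $|A\times_CB|\to|A|\times_{|C|}|B|$.

For any model $N$ of $\cP'$, the cogroup structure on $S$ identifies the diagonal of $N(S)$ with the fibre of the division map $N(S)^2\to N(S)$, naturally in $N$. So $A\times_CB$ is the fibre of
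\[
\mu\colon A\times B\to C,\qquad\mu(a,b)=g(a)\cdot f(b)^{-1},
\]
and $|A|\times_{|C|}|B|$ is the fibre of $|\mu|$. By the Bousfield--Friedlander theorem \cite[Theorem B.4]{bf}, realization preserves this fibre if $A\times B$ and $C$ satisfy the $\pi_*$-Kan condition and $\pi_0\mu$ is a Kan fibration.

For a levelwise simple simplicial space $N_\bullet$, the $\pi_*$-Kan condition holds if the maps $[S^k,N_\bullet]\to\pi_0N_\bullet$ are Kan fibrations for $k\geq1$ \cite[B.3.1]{bf}. In our case these are surjections of simplicial groups, so they are Kan fibrations. By joint fullness, $\pi_0\mu$ is the orbit map of a transitive action of the simplicial group $\pi_0A\times\pi_0B$ on $\pi_0C$. So it is a Kan fibration as well, and $L$ is fully faithful.

In the additive case, take $Z=\Sigma\nu T$. Then $\pi_0Z(S)=0$, while $\pi_0RLZ(S)$ is the cokernel of $[f'S,f'T]\oplus[g'S,g'T]\to[dS,dT]$. This proves the converse.
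\end{proof}

\begin{cor}\label{cor:rings}
Consider a commutative square of connective $\mathbf E_1$-ring spectra
\[
\begin{tikzcd}A'\ar[r]\ar[d]&A\ar[d]\\B'\ar[r]&B\end{tikzcd}.
\]
It induces a cartesian square of $\infty$-categories of connective modules if and only if both of the following hold:
\begin{enumerate}
\item The square is cartesian in spectra.
\item Let $X$, $Y$ and $W$ be discrete modules over $\pi_0A$, $\pi_0B'$ and $\pi_0B$. Let $X\to W\leftarrow Y$ be linear maps, each of whose images generates $W$. Then the images of $X\times_WY$ generate $X$ and $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
Connective modules are the models of the additive theory of free modules \cite[\S9.1]{bp1}. The square of these theories is locally cartesian and jointly full exactly when (1) holds. By Theorem \ref{thm:nonfull}.(3), this is equivalent to full faithfulness of $L$. Condition (2) says that every discrete spanning triple is globally generated. Now apply Theorem \ref{thm:nonfull}.(1).
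\end{proof}

\begin{ex}
Both conditions hold for the Zariski cover of $\mathbb Z$ by $\mathbb Z[1/2]$ and $\mathbb Z[1/3]$, where neither map to $\mathbb Z[1/6]$ is surjective. For a field $k$, the square $k=k[z]\times_{k[z^{\pm1}]}k[z^{-1}]$ satisfies (1) but not (2), since $\mathcal O(-1)$ has no nonzero sections on $\mathbb P^1$.
\end{ex}

\end{document}
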